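\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sets}{\mathcal{S}\mathrm{ets}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Alg}{\mathcal{A}\mathrm{lg}}
\newcommand{\sAlg}{\mathrm{s}\mathcal{A}\mathrm{lg}}
\newcommand{\Op}{\mathcal{O}\mathrm{p}_\infty}
\newcommand{\Gr}{\mathcal{G}\mathrm{r}}
\newcommand{\PrL}{\mathcal{P}\mathrm{r}^{\mathrm{L}}}
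\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lin}{\mathbb{L}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lin}{\mathrm{lin}}

\numberwithin{equation}{section}

\begin{document}
\title{Morita rigidity for $\infty$-operads and simplicial operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $\infty$-operad is determined, up to idempotent completion, by the bare $\infty$-category of its algebras in spaces, and that every equivalence between two such $\infty$-categories comes from an essentially unique equivalence of the completed operads. This strengthens a theorem of Caviglia and Guti\'errez, which concerns the functor induced by a given morphism of $\Sigma$-cofibrant simplicial operads. We also extend their criterion to all simplicial operads and show that $\Sigma$-cofibrancy is a Morita invariant.
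\end{abstract}

\maketitle

\section{Introduction}
The set-valued functors on a small category $\mathcal{C}$ remember $\mathcal{C}$ up to the splitting of idempotents. If $\overline{\mathcal{C}}$ denotes the idempotent completion, the classical statement reads as follows \cite{EZ76}, \cite{BD86}.

\begin{theo}\label{thm:classical}
A functor $\mathcal{C}\to\mathcal{D}$ induces an equivalence $\sets^{\mathcal{C}}\simeq\sets^{\mathcal{D}}$ exactly when it induces an equivalence $\overline{\mathcal{C}}\simeq\overline{\mathcal{D}}$. Moreover, every equivalence $\sets^{\mathcal{C}}\simeq\sets^{\mathcal{D}}$ is induced by an equivalence $\overline{\mathcal{C}}\simeq\overline{\mathcal{D}}$.
\end{theo}

The first half of this theorem was extended to simplicial categories by Dwyer and Kan \cite{DK87}, and to operads by Caviglia and Guti\'errez \cite[Theorem 1.5]{CG18}. All operads in this paper are symmetric and coloured, and they may have nullary operations. For a simplicial operad $\cO$, let $\sAlg(\cO)$ be the category of its algebras in simplicial sets, with the projective model structure. One says that $\cO$ is \emph{$\Sigma$-cofibrant} if the permutations fixing a tuple of colours $\bc$ act freely on each space of operations $\cO(\bc;d)$. A morphism $f\colon\cO\to\cP$ is a \emph{Morita weak equivalence} if it is a weak equivalence on all spaces of operations and is \emph{homotopically essentially surjective up to retracts}. The latter means that each colour of $\cP$ is a retract of some $f(c)$ in the homotopy category of unary operations.

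\begin{theo}[Caviglia--Guti\'errez]\label{thm:CG}
A morphism $f\colon\cO\to\cP$ of $\Sigma$-cofibrant simplicial operads induces a Quillen equivalence $f_!:\sAlg(\cO)\rightleftarrows\sAlg(\cP):f^*$ if and only if it is a Morita weak equivalence.
\end{theo}

Our purpose is to prove the second half of Theorem~\ref{thm:classical} for operads, and to remove the cofibrancy hypothesis from the first.

The difficulty with the second half is that an abstract equivalence between categories of algebras comes with no compatibility with the forgetful functors. For general algebraic theories it can send a free algebra on one generator to a free algebra on several generators, or to a projective algebra that is not free; both happen for modules over rings. We show that for operads the only ambiguity comes from idempotent unary operations.

For an $\infty$-operad $\cO$, let $\Alg(\cO)$ be the $\infty$-category of its algebras in spaces. \emph{Morita equivalences} of $\infty$-operads are defined by the same two conditions as above, and $\cO$ is \emph{idempotent complete} if its underlying $\infty$-category is. Every $\cO$ admits a Morita equivalence to an essentially unique idempotent complete $\infty$-operad $\overline{\cO}$. We write $\Eq$ for spaces of equivalences. Our main result is the following (Corollary~\ref{cor:rigid}).

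\begin{theo}\label{thm:A}
For all $\infty$-operads $\cO$ and $\cP$, passing to algebras gives an equivalence of spaces
\[
\Eq(\overline{\cO},\overline{\cP})\xrightarrow{\ \simeq\ }\Eq(\Alg(\cO),\Alg(\cP)).
\]
\end{theo}

For instance, the $\infty$-category of $E_n$-spaces has the same automorphism space as the operad $E_n$. Theorem~\ref{thm:A} is part of Theorem~\ref{thm:adj}, which also describes intrinsically the $\infty$-categories of the form $\Alg(\cO)$ and the functors induced by maps of operads. There is a version for operads and algebras in sets as well (Corollary~\ref{cor:sets}).

For strict algebras over simplicial operads we obtain two extensions of Theorem~\ref{thm:CG}. In the first (Theorem~\ref{thm:abstract}) no morphism is given, and the cofibrancy of one of the operads becomes part of the conclusion.

\begin{theo}\label{thm:B}
Let $\cO$ and $\cP$ be simplicial operads, with $\cO$ $\Sigma$-cofibrant. The following are equivalent:
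\begin{itemize}
\item[{\rm (i)}] A zigzag of Quillen equivalences connects $\sAlg(\cO)$ and $\sAlg(\cP)$.
\item[{\rm (ii)}] The operad $\cP$ is $\Sigma$-cofibrant, and a zigzag of Morita weak equivalences connects $\cO$ and $\cP$.
\end{itemize}
Without any hypothesis on $\cO$, condition {\rm (i)} still implies that the zigzag in {\rm (ii)} exists.
\end{theo}

The second (Theorem~\ref{thm:maps}) applies to every morphism of simplicial operads. Given $\bc=(c_1,\dots,c_n)$ and $\mm\in\N^n$, let $\bc^{\mm}$ be the tuple in which $c_i$ is repeated $m_i$ times, and let $\Sigma_{\mm}=\Sigma_{m_1}\times\dots\times\Sigma_{m_n}$.

\begin{theo}\label{thm:C}
For an arbitrary morphism $f\colon\cO\to\cP$ of simplicial operads, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] The pair $(f_!,f^*)$ is a Quillen equivalence.
\item[{\rm (ii)}] The morphism $f$ is a Morita weak equivalence, and
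\[
\cO(\bc^{\mm};d)/\Sigma_{\mm}\longrightarrow\cP(f(\bc)^{\mm};f(d))/\Sigma_{\mm}
\]
is a weak equivalence whenever all the $m_i$ lie in $\{1,p,p^2,\dots\}$ for a single prime $p$.
\end{itemize}
\end{theo}

Rigidity in the sense of Theorem~\ref{thm:A} fails for strict algebras without $\Sigma$-cofibrancy. In Proposition~\ref{prop:example} we construct two operads whose categories of algebras are Quillen equivalent, but not through any zigzag of morphisms of operads.

The closest reconstruction results start from more data than we do. Hinich and Moerdijk \cite[\S 4.1]{HM24}, like Caviglia and Guti\'errez, assume that a morphism of operads is given. Gepner, Haugseng and Kock \cite{GHK22} and Haugseng \cite{Hau23} recover an $\infty$-operad from its monad, that is, from its algebras together with their forgetful functor. Zetto \cite{Zet26} recovers an enriched $\infty$-operad from the symmetric monoidal $\infty$-category of its right modules with the representables marked, and its Cauchy completion when the marking is omitted. Theorem~\ref{thm:A} uses neither a forgetful functor nor a monoidal structure. This is made possible by a splitting theorem for retracts of free algebras (Theorem~\ref{thm:split}), which shows that the colours of $\overline{\cO}$ are the indecomposable compact projective objects of $\Alg(\cO)$.

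\bigskip
\noindent{\bf Organization of the paper.}
Section~\ref{sect:graded} introduces graded $\infty$-categories, proves the splitting theorem, and deduces that degrees can be read off from the $\infty$-category alone. In Section~\ref{sect:operads} we attach an $\infty$-operad to each graded $\infty$-category and compute it for algebras over $\infty$-operads and for strict algebras over simplicial operads. The theorems above are proved in Section~\ref{sect:morita}.

\section{Projective objects in graded $\infty$-categories}\label{sect:graded}

An element of a free algebra over an operad uses each generator a well-defined number of times. In this section we axiomatize that property, so that coherent and strict algebras can be treated together. We use the language of \cite{Lur09} and \cite{Lur17}. The $\infty$-category of spaces is $\Spc$, and $\PrL$ is the $\infty$-category of presentable $\infty$-categories and colimit-preserving functors. Factorizations of maps are understood up to homotopy, and $0\in\N$.

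\subsection{Graded $\infty$-categories}
An object $X$ of a presentable $\infty$-category $\cA$ is \emph{compact projective} if $\Map(X,-)$ preserves sifted colimits. Suppose that $\cA$ is generated under colimits by a set $\{F_c\}$ of compact projective objects, and let $\cA^0$ be the full subcategory of their finite coproducts. We need three facts from \cite[Propositions 5.5.8.15, 5.5.8.22 and 5.5.8.25]{Lur09}, in which $\cB$ is presentable.
\begin{itemize}
\item[(P1)] The compact projective objects of $\cA$ are the retracts of objects of $\cA^0$.
\item[(P2)] A functor $\cA^0\to\cB$ that preserves finite coproducts extends uniquely to a colimit-preserving functor $\cA\to\cB$.
\item[(P3)] A colimit-preserving functor $\cA\to\cB$ is an equivalence if it is fully faithful on $\cA^0$ and carries $\{F_c\}$ to a set of compact projective generators.
\end{itemize}

Let $\CMon$ be the ordinary category of commutative monoids, and let $D\colon\cA\to\CMon$ preserve colimits. An object $P$ has \emph{rank one} if $DP\cong\N$; the isomorphism is then unique. For $P$ and $\bQ=(Q_1,\dots,Q_n)$ of rank one, with $n\geq 0$, put
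\[
\cA(\bQ;P)=\Map(P,Q_1\sqcup\dots\sqcup Q_n).
\]
The \emph{degree} of a point $\varphi$ of this space is $D(\varphi)(1)\in\N^n$, and $\varphi$ is \emph{linear} if its degree is $(1,\dots,1)$. We write $\cA(\bQ;P)_{\mm}$ and $\cA(\bQ;P)_{\lin}$ for the corresponding unions of components.

Consider the functor from finite sets over $\{1,\dots,n\}$ to $\cA$ that sends $\alpha\colon K\to\{1,\dots,n\}$ to $\coprod_{k\in K}Q_{\alpha(k)}$. An object with fibres of cardinalities $\mm$ has automorphism group $\Sigma_{\mm}$. Its map to the terminal object gives a coherently $\Sigma_{\mm}$-invariant \emph{fold map} $\nabla_{\mm}\colon\coprod\bQ^{\mm}\to\coprod\bQ$. Composition with $\nabla_{\mm}$ defines
\[
\theta_{\mm}\colon\bigl(\cA(\bQ^{\mm};P)_{\lin}\bigr)_{h\Sigma_{\mm}}\longrightarrow\cA(\bQ;P)_{\mm}.
\]
This map is natural in $P$ and the $Q_i$ with respect to maps of degree one.

\begin{defi}
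A \emph{grading} of a presentable $\infty$-category $\cA$ consists of a colimit-preserving functor $D\colon\cA\to\CMon$ and a set $\{F_c\}$ of compact projective generators of rank one, subject to two conditions.
\begin{itemize}
\item[(G1)] For every generator $Z$ and all $X,Y$ in $\cA^0$, the square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\Map(Z,X)\ar[r]\ar[d] & \Map(Z,X\sqcup Y)\ar[d]\\
\Hom(DZ,DX)\ar[r] & \Hom(DZ,DX\oplus DY)
}}
\end{equation}
is cartesian.
\item[(G2)] The maps $\theta_{\mm}$ are surjective on $\pi_0$ whenever $P$ and the $Q_i$ are generators, not necessarily distinct.
\end{itemize}
We call $\cA$ \emph{graded} if it admits a grading, and \emph{analytic} if it admits one for which the maps in (G2) are equivalences.
\end{defi}

\subsection{Retracts of free objects}
Fix a grading of $\cA$. Call an object \emph{flat} if it lies in the closure of $\cA^0$ under filtered colimits. Flat objects are closed under finite coproducts, since $X\sqcup-$ preserves filtered colimits, and hence under all coproducts.

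They are also closed under retracts. Indeed, let $s\colon R\to X$ and $p\colon X\to R$ satisfy $ps\simeq\id$, and put $e=sp$. Comparing the two evident cofinal subsequences of $X\to R\to X\to R\to\cdots$ gives
\begin{equation}\label{eq:tel}
R\simeq\operatorname{colim}\bigl(X\xrightarrow{e}X\xrightarrow{e}\cdots\bigr),
\end{equation}
with $p$ as the structure map of the first term.

\begin{lemma}\label{lem:factor}
Let $X$ and $Y$ be flat. Then $X\to X\sqcup Y$ is a monomorphism, and a map $g\colon Z\to X\sqcup Y$ from an arbitrary object factors through $X$ if and only if the image of $D(g)$ lies in $DX$.
\end{lemma}
\begin{proof}
The bottom map in \eqref{eq:square} is injective, so it is enough to show that the square is cartesian for flat $X,Y$ and all $Z$. If $Z$ is a generator, then $Z$ and $DZ=\N$ are compact, so the four corners preserve filtered colimits in $X$ and in $Y$. Filtered colimits of spaces commute with pullbacks. Hence (G1) extends first to all flat $X$ and then to all flat $Y$. As functors of $Z$, the four corners take colimits to limits, so the conclusion passes from the generators to all $Z$.
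\end{proof}

\begin{theo}\label{thm:split}
Let $R$ be a retract of a coproduct of generators $X=\coprod_{i\in I}F_i$, where $I$ is any set. Then $R\simeq\coprod_{j\in J}R_j$, where $J\subseteq I$ and each $R_j$ is a retract of $F_j$ of rank one.
\end{theo}
\begin{proof}
Choose $s$, $p$ and $e=sp$ as above. Then $E=D(e)$ is an idempotent endomorphism of the free commutative monoid $\N^{(I)}$ with basis $\{\varepsilon_i\}$. Write $E\varepsilon_i=\sum_jE_{ji}\varepsilon_j$, and put $X_K=\coprod_{i\in K}F_i$ for $K\subseteq I$. We first shrink $I$ until $E$ is the identity.

\emph{Step 1: we may assume that $E$ has no zero row.} Let $I'$ be the set of indices of the nonzero rows. The image of $D(s)$ equals that of $E$, which lies in $\N^{(I')}$. By Lemma~\ref{lem:factor}, $s$ factors through $X_{I'}$, so $R$ is a retract of $X_{I'}$ with retraction $p|_{X_{I'}}$. The new idempotent matrix is the restriction of $E$ to $\N^{(I')}$. It has the same image as $E$, because $E$ fixes its image. Thus it has no zero row.

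\emph{Step 2: we may also assume that $E$ has no zero column.} Let $K=\{k\mid E\varepsilon_k=0\}$ and $J=I\setminus K$. Since $D(s)$ is injective, $D(p)$ vanishes on $\N^{(K)}$. By Lemma~\ref{lem:factor} applied to $\emptyset\to\emptyset\sqcup R$, the map $p|_{X_K}$ factors through the initial object. We obtain
\[
\kappa\colon X=X_J\sqcup X_K\longrightarrow X_J\sqcup\emptyset=X_J
\]
with $p\simeq p|_{X_J}\circ\kappa$. So $\kappa s$ and $p|_{X_J}$ exhibit $R$ as a retract of $X_J$. As $D(\kappa)$ is the projection, the new idempotent matrix is the $J\times J$ submatrix of $E$. Its rows are nonzero, since the deleted columns were zero. Its columns are nonzero as well: if $E\varepsilon_j\in\N^{(K)}$, then $E\varepsilon_j=E^2\varepsilon_j=0$ and $j\in K$.

\emph{Step 3: now $E$ is the identity.} Let $w_j\geq1$ be the sum of the $j$th column. From $E^2=E$ we get
\[
\sum_jE_{ji}w_j=w_i=\sum_jE_{ji}\qquad\text{for all }i.
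\]
No row is zero, so $w_j=1$ for every $j$. Hence $E$ is induced by a map $I\to I$. This map is surjective and idempotent, so it is the identity.

\emph{Step 4: the splitting.} By Lemma~\ref{lem:factor}, $e|_{F_i}$ factors through a map $e_i\colon F_i\to F_i$ of degree one, and $e\simeq\coprod_ie_i$. Let $R_i$ be the colimit of $F_i\xrightarrow{e_i}F_i\xrightarrow{e_i}\cdots$, and let $q_i\colon F_i\to R_i$ be the first structure map. Then $R_i$ is flat and $D(q_i)$ is an isomorphism. A sequential diagram is determined up to equivalence by the homotopy classes of its successive maps. Therefore \eqref{eq:tel} gives an equivalence $R\simeq\coprod_iR_i$ under which $p$ becomes $\coprod_iq_i$.

It remains to find a section of $q_i$. (This is not automatic, as homotopy idempotents need not split.) The map $D(s)$ is inverse to $D(p)=\bigoplus_iD(q_i)$, so it carries $DR_i$ into $DF_i$. By Lemma~\ref{lem:factor}, $s|_{R_i}$ factors through a map $t_i\colon R_i\to F_i$. Since $ps\simeq\id$, the maps $q_it_i$ and $\id_{R_i}$ become homotopic after composition with $R_i\to R$. The latter is a monomorphism by the same lemma, so $q_it_i\simeq\id$.
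\end{proof}

\begin{defi}
An \emph{atom} of $\cA$ is a compact projective object which is not initial and is not a coproduct of two non-initial compact projective objects.
\end{defi}

\begin{coro}\label{cor:atoms}
Every compact projective object of $\cA$ is a finite coproduct of atoms. For an object $P$, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $P$ is an atom.
\item[{\rm (ii)}] $P$ is compact projective of rank one.
\item[{\rm (iii)}] $P$ has rank one and is a retract of a generator.
\end{itemize}
\end{coro}
\begin{proof}
By (P1) and Theorem~\ref{thm:split}, a compact projective object $P$ is a coproduct of a finite number $r$ of objects as in (iii). Then $DP\cong\N^r$. So $r$ depends only on $P$, is additive for coproducts, and vanishes exactly when $P$ is initial. Each of the three conditions says that $P$ is compact projective with $r=1$.
\end{proof}

\subsection{A characterization of linear maps}
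In a retraction between objects of rank one both maps have degree one, since the product of their degrees is $1$. By Corollary~\ref{cor:atoms} and naturality, each map $\theta_{\mm}$ for atoms is thus a retract of a map $\theta_{\mm}$ for generators. So (G2) holds for all atoms, and the $\theta_{\mm}$ are equivalences for all atoms if they are so for the generators.

Let $P,Q_1,\dots,Q_n$ be atoms. We call $\varphi\colon P\to\coprod_iQ_i$ \emph{essential} if there is no $i$ for which it factors through the inclusion of $\coprod_{j\neq i}Q_j$.

\begin{propo}\label{prop:intrinsic}
The map $\varphi$ is linear if and only if it is essential and is not homotopic to $\nabla_{(1,\dots,1,2,1,\dots,1)}\circ\psi$ for any position of the entry $2$ and any essential $\psi$. Consequently, the degrees of maps between atoms and their coproducts, and the maps $\theta_{\mm}$ for atoms, do not depend on the grading.
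\end{propo}
\begin{proof}
By Lemma~\ref{lem:factor}, a map is essential exactly when all entries of its degree are positive. If $\psi$ is essential, the degree of $\nabla_{(1,\dots,2,\dots,1)}\psi$ has an entry at least $2$. So linear maps satisfy the condition.

Suppose that $\varphi$ is essential of degree $\mm$, with $m_i\geq2$ for some $i$. By (G2), $\varphi\simeq\nabla_{\mm}\chi$ with $\chi$ linear. Compose $\chi$ with a map that folds the $m_i$ copies of $Q_i$ surjectively onto two copies, and the copies of each other $Q_j$ onto one. The result is an essential map $\psi$ with $\varphi\simeq\nabla_{(1,\dots,2,\dots,1)}\psi$.

Neither atoms nor essential maps are defined in terms of the grading, so linearity is independent of it. Finally, the degree of any $\varphi$ is the unique $\mm$ such that $\varphi\simeq\nabla_{\mm}\chi$ for a linear $\chi$.
\end{proof}

In particular, any one grading can be used to decide whether $\cA$ is analytic.

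\subsection{Linear functors}
A colimit-preserving functor between graded $\infty$-categories is \emph{linear} if it preserves atoms, and preserves linear maps $P\to\coprod_iQ_i$ where $P$ and the $Q_i$ are atoms. Such a functor preserves degrees, by (G2), and commutes with the maps $\theta_{\mm}$. Let $\Gr$ be the subcategory of $\PrL$ formed by the graded $\infty$-categories and the linear functors. Proposition~\ref{prop:intrinsic} has the following consequence.

\begin{coro}\label{cor:eqlinear}
Every equivalence between graded $\infty$-categories is linear.\qed
\end{coro}

\begin{lemma}\label{lem:linear}
Let $\Phi\colon\cA\to\cB$ be a colimit-preserving functor between graded $\infty$-categories. If $\Phi$ sends the generators $F_c$ to atoms and the linear maps $F_d\to\coprod_iF_{c_i}$ to linear maps, then $\Phi$ is linear.
\end{lemma}
\begin{proof}
For each atom $P$ choose a generator $F$ and maps $s_P\colon P\to F$ and $p_P\colon F\to P$ with $p_Ps_P\simeq\id$. Then $\Phi P$ is compact projective, being a retract of $\Phi F$. The map $s_Pp_P$ is linear, so $\Phi(s_Pp_P)$ has degree one. Thus $D\Phi(s_P)$ and $D\Phi(p_P)$ are inverse isomorphisms. It follows that $\Phi P$ is an atom and that $\Phi(s_P)$ and $\Phi(p_P)$ are linear.

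A linear map $\varphi\colon P\to\coprod_iQ_i$ is homotopic to $(\coprod_ip_{Q_i})\varphi's_P$, where $\varphi'=(\coprod_is_{Q_i})\varphi p_P$ is linear and involves only generators. Hence $\Phi(\varphi)$ is linear.
\end{proof}

\begin{propo}\label{prop:criterion}
Let $\Phi\colon\cA\to\cB$ be linear, and fix gradings of $\cA$ and $\cB$. Then $\Phi$ is an equivalence if and only if:
\begin{itemize}
\item[{\rm (a)}] $\cA(\bQ;P)_{\mm}\to\cB(\Phi\bQ;\Phi P)_{\mm}$ is an equivalence for all generators $P,Q_1,\dots,Q_n$ and all $\mm$, and
\item[{\rm (b)}] every generator of $\cB$ is a retract of the image of a generator of $\cA$.
\end{itemize}
If $\cA$ and $\cB$ are analytic, it suffices to check {\rm (a)} for $\mm=(1,\dots,1)$.
\end{propo}
\begin{proof}
Condition (a) says that $\Phi$ is fully faithful on $\cA^0$, and (b) implies that the atoms $\Phi F_c$ generate $\cB$. So the conditions are sufficient by (P3). If $\Phi$ is an equivalence, then (a) is clear. Moreover, each generator of $\cB$ is then the image of an atom, so (b) follows from Corollary~\ref{cor:atoms}. The last assertion holds because $\Phi$ commutes with the $\theta_{\mm}$.
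\end{proof}

\section{Graded $\infty$-categories, $\infty$-operads and simplicial operads}\label{sect:operads}

We now assemble the atoms and linear maps of a graded $\infty$-category into an $\infty$-operad. Applied to coherent or to strict algebras, this construction returns the original operad up to Morita equivalence.

\subsection{From graded $\infty$-categories to $\infty$-operads}
For a presentable $\cA$, let $(\cA^{\op})^{\times}$ be the cartesian symmetric monoidal structure on $\cA^{\op}$ \cite[\S 2.4.1]{Lur17}, regarded as a large $\infty$-operad. Its space of operations from $(Q_1,\dots,Q_n)$ to $P$ is $\Map_{\cA}(P,\coprod_iQ_i)$.

Suppose that $\cA$ is graded. The linear operations between atoms include the equivalences, and they are closed under operadic composition and permutation of inputs. They therefore form an essentially small suboperad $\Lin(\cA)\subseteq(\cA^{\op})^{\times}$, whose colours are the atoms and for which
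\[
\Lin(\cA)(\bQ;P)=\cA(\bQ;P)_{\lin}.
\]
This suboperad is obtained by selecting equivalence classes of colours and components of spaces of operations. Hence, for any $\infty$-operad $\cO$, the space $\Map(\cO,\Lin(\cA))$ is the union of those components of $\Map(\cO,(\cA^{\op})^{\times})$ in which colours go to atoms and operations go to linear maps. Restriction of linear functors makes $\Lin$ a functor from $\Gr$ to the $\infty$-category $\Op$ of small $\infty$-operads.

\begin{lemma}\label{lem:idem}
The $\infty$-operad $\Lin(\cA)$ is idempotent complete.
\end{lemma}
\begin{proof}
A coherent idempotent of degree one on an atom $P$ splits in $\cA$ through a compact projective object $R$. Since $D$ sends the idempotent to the identity, $R$ has rank one and the maps between $P$ and $R$ have degree one. So the whole splitting diagram lies in the subcategory of atoms and linear maps.
\end{proof}

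\subsection{Algebras over an $\infty$-operad}
Let $\cO$ be a small $\infty$-operad. The $\infty$-category $\Alg(\cO)$ is presentable, and the evaluations at the colours are jointly conservative and preserve limits and sifted colimits \cite[\S 3.2.2 and \S 3.2.3]{Lur17}. The free algebras $F_c$ that corepresent these evaluations are therefore compact projective generators. We regard $\Alg$ as a functor $\Op\to\PrL$, sending $f$ to the left adjoint $f_!$ of restriction.

\begin{lemma}\label{lem:univ}
There is an equivalence
\[
\Map_{\PrL}(\Alg(\cO),\cB)\simeq\Map(\cO,(\cB^{\op})^{\times}),
\]
natural in $\cO$ and in the presentable $\infty$-category $\cB$.
\end{lemma}
\begin{proof}
For $\mathcal{C}$ with finite products, the $\cO$-algebras in $\mathcal{C}^{\times}$ form the full subcategory $\Mon_{\cO}(\mathcal{C})\subseteq\Fun(\cO^{\otimes},\mathcal{C})$ of functors that take each tuple of colours, with its inert projections, to a product \cite[Proposition 2.4.2.5]{Lur17}. For $\mathcal{C}=\Spc$ this subcategory is closed under limits and filtered colimits. Write $\Fun^{\mathrm{R}}$ for the accessible limit-preserving functors, that is, the right adjoints. Exchanging variables gives
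\[
\Fun^{\mathrm{R}}(\cB,\Mon_{\cO}(\Spc))\simeq\Mon_{\cO}(\Fun^{\mathrm{R}}(\cB,\Spc))\simeq\Mon_{\cO}(\cB^{\op}),
\]
since the right adjoints $\cB\to\Spc$ are the corepresentable functors. Now take maximal subgroupoids and pass to left adjoints.
\end{proof}

The identity of $\Alg(\cO)$ corresponds to a map $u\colon\cO\to(\Alg(\cO)^{\op})^{\times}$, and the equivalence of the lemma is $\Phi\mapsto\Phi\circ u$. By construction $u(c)=F_c$. For $o\in\cO(\bc;d)$, the map $u(o)\colon F_d\to\coprod_iF_{c_i}$ corepresents the action of $o$ on algebras; it is the element obtained by applying $o$ to the generators. In these terms, the description of free algebras in \cite[\S 3.1.3]{Lur17} (see also \cite[\S 4.1]{HM24}) says that the maps $o\mapsto\nabla_{\mm}\circ u(o)$ induce an equivalence
\begin{equation}\label{eq:free}
\coprod_{\mm\in\N^n}\cO(\bc^{\mm};d)_{h\Sigma_{\mm}}\xrightarrow{\ \simeq\ }\Map(F_d,F_{c_1}\sqcup\dots\sqcup F_{c_n}).
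\end{equation}

\begin{propo}\label{prop:alg}
The $\infty$-category $\Alg(\cO)$ is analytic, with generators $F_c$, and $u$ factors through a Morita equivalence $u\colon\cO\to\Lin(\Alg(\cO))$.
\end{propo}
\begin{proof}
A discrete commutative monoid is an $\cO$-algebra by restriction along the map from $\cO$ to the commutative operad. Let $D$ be left adjoint to this functor $\CMon\to\Alg(\cO)$. Then $DF_c=\N$. The degree of an element of $\coprod_iF_{c_i}$ is its image under the map of $\cO$-algebras to $\N^n$ that sends the generators to the basis. So the summand of \eqref{eq:free} indexed by $\mm$ is exactly the part of degree $\mm$.

Taking $\mm=(1,\dots,1)$ shows that $u$ identifies $\cO(\bc;d)$ with the space of linear maps. Under this identification \eqref{eq:free} is the coproduct of the $\theta_{\mm}$, so these are equivalences. Adjoining further generators identifies the summand indexed by $\mm$ with the one indexed by $(\mm,0,\dots,0)$, which is (G1).

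Thus $\Alg(\cO)$ is analytic and $u\colon\cO\to\Lin(\Alg(\cO))$ is fully faithful. By Corollary~\ref{cor:atoms}, every atom is a retract of some $F_c$ through maps of degree one.
\end{proof}

\subsection{Strict algebras over a simplicial operad}
Now let $\cO$ be any simplicial operad. Write $N\cO$ for the operadic nerve of $\mathrm{Ex}^{\infty}\cO$, and $\sAlg(\cO)_\infty$ for the $\infty$-category underlying the model category $\sAlg(\cO)$. The free strict algebras on finite tuples of generators form the opposite of a simplicial algebraic theory $\T(\cO)$, with
\begin{equation}\label{eq:strict}
\T(\cO)(\bc,d)=\coprod_{\mm\in\N^n}\cO(\bc^{\mm};d)/\Sigma_{\mm}.
\end{equation}
Its algebras are the $\cO$-algebras \cite[\S 3.3]{CG18}.

We use the rigidification theorem of Badzioch \cite{Bad02} and Bergner \cite{Ber06}, in the simplicial form recorded in \cite[Theorem 2.5 and Remark 2.6]{CG18}. It identifies $\sAlg(\cO)_\infty$ with the $\infty$-category of functors $\T(\cO)\to\Spc$ that preserve finite products, the finitely generated free algebras corresponding to the corepresentables. Hence $\sAlg(\cO)_\infty$ is presentable, the free algebras $F_c$ on one generator are compact projective generators, and $\T(\cO)^{\op}$ presents the full subcategory of their finite coproducts.

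\begin{propo}\label{prop:strict}
Let $\cO$ be a simplicial operad.
\begin{itemize}
\item[{\rm (i)}] The $\infty$-category $\sAlg(\cO)_\infty$ is graded, and \eqref{eq:strict} is the decomposition by degree.
\item[{\rm (ii)}] There is a Morita equivalence $N\cO\to\Lin(\sAlg(\cO)_\infty)$.
\item[{\rm (iii)}] The $\infty$-category $\sAlg(\cO)_\infty$ is analytic if and only if $\cO$ is $\Sigma$-cofibrant.
\end{itemize}
\end{propo}
\begin{proof}
The map from $\cO$ to the commutative operad induces a functor $\T(\cO)^{\op}\to\CMon$ that preserves finite coproducts. Extend it to $D$ by (P2). The generators have rank one, and the summand of \eqref{eq:strict} indexed by $\mm$ has degree $\mm$. Condition (G1) follows as in Proposition~\ref{prop:alg}. With $X=\cO(\bc^{\mm};d)$ and $G=\Sigma_{\mm}$, the map $\theta_{\mm}$ is the projection $EG\times_GX\to X/G$. It is surjective, which gives (G2) and proves (i).

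The inclusions of the summands of degree $(1,\dots,1)$ define a morphism from $\cO$ to the simplicial operad underlying the cartesian monoidal category $\T(\cO)$. Taking nerves gives a fully faithful map $N\cO\to\Lin(\sAlg(\cO)_\infty)$ with $c\mapsto F_c$. It is a Morita equivalence by Corollary~\ref{cor:atoms}.

For (iii), observe that $\cO$ is $\Sigma$-cofibrant exactly when $G$ acts freely on $X$ for all $\bc$, $d$ and $\mm$. If the action is free, $EG\times_GX\to X/G$ is a weak equivalence. Conversely, suppose that this map is a weak equivalence, and let $H$ be the stabilizer of a vertex $x$. The map $EG/H\to EG\times_GX$ determined by $x$ is injective on $\pi_1$, because its composite with the projection to $BG$ is. Its composite with the projection to $X/G$ is constant. Hence $H$ is trivial, and the action is free.
\end{proof}

\section{Morita theory of coloured operads}\label{sect:morita}

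\subsection{Equivalences between algebras over $\infty$-operads}
The constructions of Section~\ref{sect:operads} are adjoint to each other, and Theorem~\ref{thm:A} follows by restricting the adjunction to equivalences.

\begin{theo}\label{thm:adj}
There is an adjunction $\Alg:\Op\rightleftarrows\Gr:\Lin$ with unit $u$, and the following hold:
\begin{itemize}
\item[{\rm (i)}] The functor $f_!$ is an equivalence if and only if $f$ is a Morita equivalence.
\item[{\rm (ii)}] The unit at $\cO$ is an equivalence if and only if $\cO$ is idempotent complete.
\item[{\rm (iii)}] The counit at $\cA$ is an equivalence if and only if $\cA$ is analytic.
\end{itemize}
Thus $\Alg$ is an equivalence from the $\infty$-category of idempotent complete $\infty$-operads to the $\infty$-category of analytic $\infty$-categories and linear functors.
\end{theo}
\begin{proof}
Let $\cA$ be graded. By Lemma~\ref{lem:linear} and Proposition~\ref{prop:alg}, a colimit-preserving functor $\Phi\colon\Alg(\cO)\to\cA$ is linear if and only if $\Phi\circ u$ factors through $\Lin(\cA)$. In particular every $f_!$ is linear, since $f_!\circ u\simeq u\circ f$. Restricting the equivalence of Lemma~\ref{lem:univ} to these components gives a natural equivalence
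\[
\Map_{\Gr}(\Alg(\cO),\cA)\simeq\Map_{\Op}(\cO,\Lin(\cA)).
\]

For (i), apply Proposition~\ref{prop:criterion} to $f_!$. Its source and target are analytic, so condition (a) says that $f$ is fully faithful. The maps in a retraction of $F_{f(c)}$ onto $F_d$ have degree one, so they come from unary operations. Hence (b) says that $f$ is essentially surjective up to retracts.

For (ii), the target of $u$ is idempotent complete by Lemma~\ref{lem:idem}. Conversely, if $\cO$ is idempotent complete, the essential image of the fully faithful map $u$ is closed under retracts. Since $u$ is a Morita equivalence, it is then an equivalence.

For (iii), the source of the counit $\epsilon\colon\Alg(\Lin(\cA))\to\cA$ is analytic, so the condition is necessary. We have $\Lin(\epsilon)\circ u\simeq\id$, with $u$ fully faithful. So $\epsilon$ sends the generator $F_P$ to the atom $P$, and it is an equivalence on the spaces of linear maps between generators. If $\cA$ is analytic, Proposition~\ref{prop:criterion} shows that $\epsilon$ is an equivalence.
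\end{proof}

Put $\overline{\cO}=\Lin(\Alg(\cO))$. By (i) and (ii), any Morita equivalence from $\cO$ to an idempotent complete $\infty$-operad $\cO'$ induces equivalences $\overline{\cO}\simeq\overline{\cO'}\simeq\cO'$. So $\overline{\cO}$ is the completion described in the introduction. We identify $\Alg(\cO)$ with $\Alg(\overline{\cO})$ by means of $u_!$.

\begin{coro}\label{cor:rigid}
For all $\infty$-operads $\cO$ and $\cP$, the map
\[
\Map_{\Op}(\overline{\cO},\overline{\cP})\longrightarrow\Map_{\PrL}(\Alg(\cO),\Alg(\cP))
\]
is an equivalence onto the components of the linear functors. It restricts to an equivalence $\Eq(\overline{\cO},\overline{\cP})\simeq\Eq(\Alg(\cO),\Alg(\cP))$.
\end{coro}
\begin{proof}
The first assertion is contained in Theorem~\ref{thm:adj}. The second follows because an equivalence and its inverse are both linear, by Corollary~\ref{cor:eqlinear}.
\end{proof}

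\begin{coro}
If $\cO$ is idempotent complete, for instance if all its unary operations are invertible, then $\Aut(\Alg(\cO))\simeq\Aut(\cO)$. In particular $\Aut(\Alg(E_n))\simeq\Aut(E_n)$ for $0\leq n\leq\infty$.\qed
\end{coro}

For a simplicial operad $\cO$, Lemma~\ref{lem:idem} and Proposition~\ref{prop:strict}(ii) now give
\begin{equation}\label{eq:recover}
\overline{N\cO}\simeq\Lin(\sAlg(\cO)_\infty).
\end{equation}
By Corollary~\ref{cor:eqlinear}, the right-hand side depends only on the $\infty$-category $\sAlg(\cO)_\infty$.

\subsection{Equivalences between algebras in sets}
Let $\cO$ be an operad in sets. The spaces of operations of $\overline{N\cO}$ are retracts of discrete spaces, so $\overline{N\cO}$ is the nerve of an operad in sets, the \emph{Cauchy completion} of $\cO$.

\begin{coro}\label{cor:sets}
Two operads in sets have equivalent categories of algebras in sets if and only if their Cauchy completions are equivalent.
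\end{coro}
\begin{proof}
A morphism that is fully faithful and essentially surjective up to retracts induces an equivalence on algebras in sets \cite[Theorem 4.5]{CG18}. This gives one implication.

For the other, the finitely presentable regular projective $\cO$-algebras are the retracts of the finitely generated free ones \cite[Chapter 5]{ARV11}, so they form the idempotent completion of $\T(\cO)^{\op}$. An equivalence between the categories of algebras of $\cO$ and $\cP$ therefore identifies the idempotent completions of $\T(\cO)$ and $\T(\cP)$. Taking product-preserving functors to $\Spc$ gives $\sAlg(\cO)_\infty\simeq\sAlg(\cP)_\infty$, and \eqref{eq:recover} applies.
\end{proof}

\subsection{A characterization of the morphisms that induce Quillen equivalences}
For a morphism of simplicial operads, Proposition~\ref{prop:criterion} imposes one condition for each $\mm$. The next lemma reduces these to the case of prime powers. It combines the classical transfer with Armstrong's description of the fundamental group of an orbit space \cite{Arm68}, which we phrase in terms of coverings.

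\begin{lemma}\label{lem:sylow}
Let $G$ be a finite group and let $g\colon X\to Y$ be a $G$-map of simplicial sets which is an underlying weak equivalence. Suppose that for each prime $p$ there is a subgroup $H_p$ of index prime to $p$ such that $g/H_p$ is a weak equivalence. Then $g/G$ is a weak equivalence.
\end{lemma}
\begin{proof}
Let $H\leq G$. Call an $H$-equivariant covering $E\to X$ \emph{$H$-admissible} if the stabilizer in $H$ of each vertex acts trivially on the fibre over that vertex, and similarly over $Y$. In that case the fibre of $E/H$ over the orbit of a simplex $\sigma$ is the fibre of $E$ over $\sigma$. So $E\mapsto E/H$ and pullback are inverse equivalences between $H$-admissible coverings of $X$ and coverings of $X/H$.

Since $g$ is a weak equivalence, $g^*$ is an equivalence on coverings, and hence on $H$-equivariant coverings. It preserves admissibility. If $g/H$ is a weak equivalence, it also reflects $H$-admissibility. Indeed, an admissible $g^*E$ is then isomorphic to $g^*E'$ with $E'$ admissible, and so $E\cong E'$.

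A $G$-equivariant covering that is $H_p$-admissible for every $p$ is $G$-admissible. This is because each stabilizer is generated by elements of prime power order, and each element of $p$-power order is conjugate into $H_p$. Therefore $g^*$ preserves and reflects $G$-admissibility. So $g/G$ induces an equivalence on categories of coverings, and hence on fundamental groupoids.

Let $U\to Y/G$ be the disjoint union of the universal coverings of the components, and let $g'\colon X\times_{Y/G}U\to Y\times_{Y/G}U$ be the induced $G$-map. For every $H$, the map $g'/H$ is a base change of $g/H$ along a covering. So $g'/H_p$ is a weak equivalence, while $g'/G$ is the map induced by $g/G$ on universal coverings. For a $G$-set $S$ there is a natural transfer
\[
\Z[S/G]\longrightarrow\Z[S/H],\qquad[x]\longmapsto\sum_{H\gamma\in H\backslash G}[\gamma x],
\]
whose composite with the projection is multiplication by $[G:H]$. Applying it in each simplicial degree exhibits $H_*(g'/G;\Z_{(p)})$ as a retract of the isomorphism $H_*(g'/H_p;\Z_{(p)})$. This holds for every $p$, so $g'/G$ is an integral homology isomorphism. Whitehead's theorem finishes the proof.
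\end{proof}

\begin{theo}\label{thm:maps}
Let $f\colon\cO\to\cP$ be any morphism of simplicial operads, and consider the maps
\[
f_{\bc,\mm,d}\colon\cO(\bc^{\mm};d)/\Sigma_{\mm}\longrightarrow\cP(f(\bc)^{\mm};f(d))/\Sigma_{\mm},
\]
where the entries of $\bc$ need not be distinct. The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] The pair $f_!:\sAlg(\cO)\rightleftarrows\sAlg(\cP):f^*$ is a Quillen equivalence.
\item[{\rm (ii)}] The morphism $f$ is homotopically essentially surjective up to retracts, and every $f_{\bc,\mm,d}$ is a weak equivalence.
\item[{\rm (iii)}] The morphism $f$ is a Morita weak equivalence, and $f_{\bc,\mm,d}$ is a weak equivalence whenever all the $m_i$ lie in $\{1,p,p^2,\dots\}$ for a single prime $p$.
\end{itemize}
\end{theo}
\begin{proof}
Condition (i) says that the left derived functor $\Phi\colon\sAlg(\cO)_\infty\to\sAlg(\cP)_\infty$ of $f_!$ is an equivalence. Finitely generated free algebras are cofibrant, so $\Phi$ restricts to $\T(f)^{\op}$ on them. It thus sends $F_c$ to $F_{f(c)}$ and acts on \eqref{eq:strict} by the maps $f_{\bc,\mm,d}$. By Lemma~\ref{lem:linear} it is linear. Since retractions between atoms have degree one, $F_d$ is a retract of $F_{f(c)}$ exactly when $d$ is a retract of $f(c)$ in the homotopy category of unary operations. Proposition~\ref{prop:criterion} now shows that (i) and (ii) are equivalent.

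Condition (ii) implies (iii), as the case $\mm=(1,\dots,1)$ says that $f$ is a weak equivalence on spaces of operations. Assume (iii), and fix $\bc$, $\mm$ and $d$. For a prime $p$, use the base $p$ expansion of each $m_i$ to write it as a sum of powers of $p$, each power appearing at most $p-1$ times. Let $\mm'$ list all the terms, and let $\bc'$ repeat $c_i$ once for each term of $m_i$. Then $(\bc')^{\mm'}=\bc^{\mm}$, and $\Sigma_{\mm'}$ has index prime to $p$ in $\Sigma_{\mm}$ by Legendre's formula. Lemma~\ref{lem:sylow} with $H_p=\Sigma_{\mm'}$ shows that $f_{\bc,\mm,d}$ is a weak equivalence.
\end{proof}

If $\cO$ and $\cP$ are $\Sigma$-cofibrant, the quotients above are homotopy quotients, and we recover Theorem~\ref{thm:CG}.

\subsection{Equivalences between algebras over simplicial operads}
To express \eqref{eq:recover} through morphisms of simplicial operads we use the model structure of Cisinski and Moerdijk \cite{CM13}, whose weak equivalences are the Dwyer--Kan equivalences. We also use the theorem of Arakawa, Carmona and Pratali \cite[Theorem 3.1]{ACP25} that the operadic nerve induces an equivalence from the underlying $\infty$-category of this model category to $\Op$. That theorem is needed only in the next proof.

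\begin{theo}\label{thm:abstract}
Let $\cO$ and $\cP$ be simplicial operads. If $\sAlg(\cO)_\infty\simeq\sAlg(\cP)_\infty$, then a zigzag of Morita weak equivalences connects $\cO$ and $\cP$. When $\cO$ is $\Sigma$-cofibrant, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] A zigzag of Quillen equivalences connects $\sAlg(\cO)$ and $\sAlg(\cP)$.
\item[{\rm (ii)}] The $\infty$-categories $\sAlg(\cO)_\infty$ and $\sAlg(\cP)_\infty$ are equivalent.
\item[{\rm (iii)}] The operad $\cP$ is $\Sigma$-cofibrant, and a zigzag of Morita weak equivalences connects $\cO$ and $\cP$.
\end{itemize}
\end{theo}
\begin{proof}
An equivalence $\sAlg(\cO)_\infty\simeq\sAlg(\cP)_\infty$ gives $\overline{N\cO}\simeq\overline{N\cP}$ by \eqref{eq:recover}. Choose a fibrant simplicial operad $\cQ$ whose nerve is equivalent to this $\infty$-operad. The Morita equivalences $N\cO\to N\cQ\leftarrow N\cP$ are represented by morphisms out of cofibrant replacements $\cO'$ and $\cP'$. This gives Morita weak equivalences
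\[
\cO\longleftarrow\cO'\longrightarrow\cQ\longleftarrow\cP'\longrightarrow\cP.
\]

Now let $\cO$ be $\Sigma$-cofibrant. Clearly (i) implies (ii). If (ii) holds, then $\sAlg(\cP)_\infty$ is analytic, so $\cP$ is $\Sigma$-cofibrant; both steps use Proposition~\ref{prop:strict}(iii). Together with the first paragraph this gives (iii).

Assume (iii). Take the product of each operad in the zigzag with the Barratt--Eccles operad $\mathcal{E}$, which has $\mathcal{E}(n)=E\Sigma_n$, and add the projections $\cO\times\mathcal{E}\to\cO$ and $\cP\times\mathcal{E}\to\cP$ at the two ends. The result is a zigzag of Morita weak equivalences between $\Sigma$-cofibrant operads. Each of them induces a Quillen equivalence by Theorem~\ref{thm:maps}.
\end{proof}

When neither operad is $\Sigma$-cofibrant, the theorem gives only a necessary condition. The following example shows that in this case Quillen equivalences need not come from morphisms of operads.

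\begin{propo}\label{prop:example}
There are two-coloured simplicial operads $\cO$ and $\cP$ such that a zigzag of Quillen equivalences connects $\sAlg(\cO)$ and $\sAlg(\cP)$, but no zigzag of morphisms of operads that induce Quillen equivalences connects $\cO$ and $\cP$.
\end{propo}
\begin{proof}
Let $\widetilde{E}$ be the unreduced suspension of $E\Sigma_2$, pointed at one of its two fixed points. For a pointed simplicial set $K$ with trivial action, the $\Sigma_2$-simplicial set $X_K=\widetilde{E}\wedge K$ is weakly contractible and has fixed points $K$. Its orbit space is $W_K\simeq B\Sigma_2\wedge S^1\wedge K$. Let $\cO_K$ be the operad with colours $a,b$ whose only non-identity operations are $\cO_K(a,a;b)=X_K$. We take $\cO=\cO_K$ and $\cP=\cO_{K'}$, where
\[
K=S^1\times S^1,\qquad K'=S^1\vee S^1\vee S^2.
\]
These two spaces have equivalent suspensions, so $W_K\simeq W_{K'}$ as pointed spaces.

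For a pointed simplicial set $W$, let $\mathcal{T}_W$ be the two-sorted simplicial theory whose algebras are pairs $(A,B)$ with maps $\mu\colon A^2/\Sigma_2\to B$ and $\nu\colon W\times A\to B$ such that $\nu(*,x)=\mu(x,x)$. Consider the free $\mathcal{T}_W$-algebra and the free $\cO_K$-algebra on a pair of finite sets $(S,T)$. Both have first sort $S$, and their second sorts are, respectively,
\[
T\sqcup(W\times S)\sqcup\coprod_{\binom{S}{2}}*\qquad\text{and}\qquad T\sqcup(W_K\times S)\sqcup\coprod_{\binom{S}{2}}X_K.
\]
An $\cO_K$-algebra with structure map $\lambda\colon X_K\times_{\Sigma_2}A^2\to B$ becomes a $\mathcal{T}_{W_K}$-algebra by $\mu(x,y)=\lambda(*,x,y)$ and $\nu([\xi],x)=\lambda(\xi,x,x)$. By the formulas above, the resulting morphism $\mathcal{T}_{W_K}\to\T(\cO_K)$ is a weak equivalence on all mapping spaces. The same holds for $K'$, and for the morphism $\mathcal{T}_W\to\mathcal{T}_{W'}$ induced by a pointed weak equivalence. Such morphisms of theories, being the identity on sorts, induce Quillen equivalences \cite[Corollary 2.19]{CG18}. This connects $\sAlg(\cO)$ and $\sAlg(\cP)$.

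Suppose that a zigzag of morphisms of operads inducing Quillen equivalences connects $\cO$ and $\cP$. By Theorem~\ref{thm:maps} they are Morita weak equivalences. Hence the underlying $\infty$-category of each operad $\cQ$ in the zigzag is equivalent to the discrete category on two objects, and up to equivalence there is a unique pair of colours $c,d$ with $\cQ(c,c;d)\neq\emptyset$. The fixed point space $\cQ(c,c;d)^{\Sigma_2}$ is a simplicial functor of $c$ and $d$, so its weak homotopy type does not depend on their choice.

For every $\Sigma_2$-simplicial set $X$, the transfer gives a natural exact sequence of chain complexes with coefficients in $\mathbb{F}_2$,
\[
0\longrightarrow C_*(X/\Sigma_2,X^{\Sigma_2})\longrightarrow C_*(X)\longrightarrow C_*(X/\Sigma_2)\longrightarrow0.
\]
So an equivariant map that is a weak equivalence on underlying spaces and on orbits is a mod $2$ homology equivalence on fixed points. By Theorem~\ref{thm:maps}, this applies to the spaces $\cQ(c,c;d)$ along the zigzag. It follows that $H^*(K;\mathbb{F}_2)\cong H^*(K';\mathbb{F}_2)$ as graded rings. This is false, since only the first has a nonzero product of classes of degree one.
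\end{proof}

\begin{rem}
The equivalence of (i) and (ii) in Theorem~\ref{thm:maps} can also be extracted from the results on algebraic theories in \cite{CG18}. For a fixed set of colours it is close to the rectification criterion of Pavlov and Scholbach \cite[\S 7]{PS18}. What we add is the reduction to prime powers.

For $\Sigma$-cofibrant $\cO$, Theorem~\ref{thm:adj}(iii) and Proposition~\ref{prop:strict} give back the known equivalence $\sAlg(\cO)_\infty\simeq\Alg(N\cO)$ of \cite{PS18}. They also give a strong converse: if $\cO$ is not $\Sigma$-cofibrant, then $\sAlg(\cO)_\infty$ is not equivalent to $\Alg(\cQ)$ for any $\infty$-operad $\cQ$.
\end{rem}

\begin{rem}
The idea of recognizing the operations of an operad among those of its algebraic theory goes back to Joyal's work on analytic functors \cite{Joy86}. With the sorts given, it was developed by Szawiel and Zawadowski \cite{SZ14} for sets, and in \cite{GHK22} and \cite{Hau23} for spaces. Proposition~\ref{prop:intrinsic} is a form of this idea, and our term \emph{analytic} comes from there. A precursor of Theorem~\ref{thm:split} is the result of Barkan and Steinebrunner \cite{BS22} that free $E_\infty$-monoids are closed under retracts. In the stable setting, Blans and Blom \cite[Theorem 5.7]{BB26} recover suitable operads from their algebras by a different method, through the Goodwillie derivatives of the identity.
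\end{rem}

\begin{rem}
Caviglia and Guti\'errez constructed a model structure on simplicial operads whose weak equivalences are the Morita weak equivalences \cite[Theorem 5.7]{CG19}, and proposed it as a homotopy theory of homotopy invariant algebraic structures. Theorem~\ref{thm:adj} describes the corresponding localization of $\Op$ entirely in terms of algebras. It is the subcategory of $\PrL$ formed by the analytic $\infty$-categories and the linear functors, and it contains every equivalence between its objects.
\end{rem}

\end{document}
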